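\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,dsfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\hGG}{\widehat{\GG}}
\newcommand{\hHH}{\widehat{\HH}}
\newcommand{\hKK}{\widehat{\KK}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\hM}{\widehat{\sM}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hJ}{\widehat{J}}
\newcommand{\Ww}{\mathds{W}}
\newcommand{\I}{\mathds{1}}
\newcommand{\ot}{\otimes}
\newcommand{\wot}{\mathbin{\overline{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}

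\begin{document}

\title{A short proof that open quantum subgroups are closed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalantar, Kasprzak and Skalski proved that every open quantum subgroup of a locally compact quantum group is closed in the sense of Vaes. We deduce this theorem, in full generality, from three short lemmas, with no computation involving Haar weights, modular groups or quantum homogeneous spaces. We then give short proofs of the descriptions of open quantum subgroups by group-like projections, by inclusions of group $C^*$-algebras (now without regularity) and, in the normal case, by compact quantum subgroups of the dual.
\end{abstract}

\maketitle

An open subgroup of a topological group is closed because its complement is a union of cosets. For locally compact quantum groups this argument is unavailable, and the two properties are even defined on opposite sides of the duality. Following Kalantar, Kasprzak and Skalski \cite{KKS}, one calls $\HH$ \emph{open} in $\GG$ if $L^\infty(\HH)$ is a normal quotient of $L^\infty(\GG)$. Following Vaes \cite{Vaes}, one calls $\HH$ \emph{closed} in $\GG$ if $L^\infty(\hHH)$ is a von Neumann subalgebra of $L^\infty(\hGG)$. In both cases the coproducts must be respected. The central result of \cite{KKS}, Theorem 3.6, states that the first property implies the second. The later sections of that paper depend on it, as does subsequent work such as \cite{CHK,KKSS,KKhS}.

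The original proof takes up most of Sections 2 and 3 of \cite{KKS}. It passes to the $C^*$-algebraic level to compare antipodes and scaling groups, and then compares Haar weights. Next it describes $L^\infty(\GG/\HH)$ by means of strong invariance and modular groups (one formula in this step was corrected in \cite[Section 3]{FK}). Finally it applies the co-duality of coideals. There is also a general criterion for closedness in terms of integrable actions \cite{KKhS}, which rests on Vaes's theory of unitary implementations.

The proof given here needs none of these steps. Restrict the regular representation of $\GG$ to $\HH$, and let $P$ be the central support of the quotient map. The range of $P$ is invariant under the adjoint of this representation, and therefore reduces it. On that range the representation is quasi-equivalent to the regular representation of $\HH$, by a two-line computation. Nothing is lost in cutting down by $P$, and this is a second application of the fact that invariant subspaces reduce. The general facts we quote for this proof are listed in Subsections 1.1 and 1.2, and none of them concerns subgroups.

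From \cite{KKS} we keep the projection $P$ and the final idea of inverting the map $y\mapsto yP$. Lemma \ref{sep} is the central case of \cite[Lemma 3.5]{KKS}, with a different proof. Lemma \ref{red} is standard, and is the mechanism behind \cite[Lemma 6.4]{KV} and \cite[Lemma 3.1]{KKhS}. Lemma \ref{SvN} is a stable form of the Stone--von Neumann theorem. Arguments of this kind go back to Baaj and Skandalis \cite{BS}; see \cite{HHKT} for recent work. Our contribution is to show that these three facts suffice.

The paper is organized as follows. Section 1 fixes the notation, and Section 2 contains the whole proof of the main theorem. The other sections, which that proof does not use, revisit further results of \cite{KKS}. Section 3 deals with group-like projections. Section 4 characterizes openness by inclusions of group $C^*$-algebras, and removes two hypotheses from \cite[Theorem 5.8]{KKS}. Section 5 treats normal quantum subgroups. We do not return to the results of \cite{KKS} on quantum homogeneous spaces.

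\section{Preliminaries and notation}

We use the right-handed conventions of \cite{DKSS,KKS} and the leg notation. The tensor flip is denoted by $\chi$.

\subsection{Locally compact quantum groups}
Everything in this subsection is part of the basic theory \cite{KV,KV2}. Let $\GG$ be a locally compact quantum group. The algebras $\sM=L^\infty(\GG)$ and $\hM=L^\infty(\hGG)$ act on $L^2(\GG)$, and $L^1(\GG)=\sM_*$. The right multiplicative unitary $W\in\hM\wot\sM$ satisfies
\begin{equation}\label{W}
\Delta(x)=W(x\ot\I)W^*,\qquad (\id\ot\Delta)(W)=W_{12}W_{13},\qquad (\hD\ot\id)(W)=W_{23}W_{13}.
\end{equation}
The multiplicative unitary of $\hGG$ is $\hW=\chi(W^*)\in\sM\wot\hM$. The slices $(\mu\ot\id)(W)$, $\mu\in\hM_*$, are norm dense in $C_0(\GG)$ and weak$^*$ dense in $\sM$. The slices
\[
\lambda(\omega)=(\id\ot\omega)(W),\qquad\omega\in L^1(\GG),
\]
are likewise dense in $C_0(\hGG)$ and $\hM$. In particular $\lambda$ is injective. The coproduct is \emph{ergodic}: if $\Delta(x)=x\ot\I$, then $x$ is a scalar.

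Let $J$ and $\hJ$ be the modular conjugations of $\sM$ and $\hM$. The unitary antipode is given by $R(x)=\hJ x^*\hJ$, and
\begin{equation}\label{J}
\Delta\circ R=\chi\circ(R\ot R)\circ\Delta,\qquad W^*=(J\ot\hJ)W(J\ot\hJ).
\end{equation}
Put $u=\hJ J$. The \emph{left regular representation} is $L=(u\ot\I)W(u^*\ot\I)$. By \eqref{J} it equals $(\hJ\ot\hJ)W^*(\hJ\ot\hJ)$, so that
\begin{equation}\label{L}
(\id\ot\Delta)(L)=L_{12}L_{13},\qquad L^*(x\ot\I)L=\chi(\Delta(x)),\quad x\in\sM.
\end{equation}
Objects attached to a second quantum group $\HH$ carry a superscript.

\subsection{Representations}
A \emph{representation} of $\GG$ on a Hilbert space $\sK$ is a unitary $X\in B(\sK)\wot\sM$ such that $(\id\ot\Delta)(X)=X_{12}X_{13}$. The space
\[
\sN_X=\overline{\{(\id\ot\omega)(X):\omega\in L^1(\GG)\}}^{\,\mathrm{weak}^*}
\]
is a von Neumann algebra on $\sK$; see \cite[Theorem 1.6]{Wor} or \cite[Proposition 5.2]{Kus}.

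\subsection{Open and closed quantum subgroups}

\begin{definition}[\cite{KKS}]
An \emph{open quantum subgroup} of $\GG$ is a locally compact quantum group $\HH$ with a normal unital surjective $*$-homomorphism $\pi:\sM\to L^\infty(\HH)$ such that $(\pi\ot\pi)\circ\Delta=\Delta^\HH\circ\pi$. Its \emph{support} is the central projection $P\in\sM$ with $\ker\pi=(\I-P)\sM$. We write $\iota:L^\infty(\HH)\to P\sM$ for the isomorphism $\pi(x)\mapsto Px$.
\end{definition}

\begin{definition}[\cite{Vaes}, {\cite[Theorem 3.3]{DKSS}}]
A \emph{closed quantum subgroup} of $\GG$, in the sense of Vaes, is a locally compact quantum group $\HH$ with a normal unital injective $*$-homomorphism $\gamma:L^\infty(\hHH)\to\hM$ which intertwines the coproducts. Its \emph{bicharacter} is $(\gamma\ot\id)(W^\HH)$.
\end{definition}

Two open quantum subgroups are identified if their maps $\pi$ have the same form up to an isomorphism of the quantum groups $\HH$. Two closed quantum subgroups are identified if their maps $\gamma$ have the same range.

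\section{Openness implies closedness}

For an open subgroup $H$ of a locally compact group $G$, the three lemmas below say the following. Right translations by $H$ commute with the projection onto $L^2(H)\subset L^2(G)$. They act regularly on this subspace. The left translates of this subspace span $L^2(G)$.

\begin{lemma}\label{red}
Let $X$ be a representation of a locally compact quantum group on $\sK$, and let $p\in B(\sK)$ be a projection. If $X(p\ot\I)X^*\le p\ot\I$ or $X(p\ot\I)X^*\ge p\ot\I$, then equality holds.
\end{lemma}

\begin{proof}
Replacing $p$ by $\I-p$ if necessary, assume the first inequality. Then $((\I-p)\ot\I)X(p\ot\I)=0$, so $(\I-p)\sN_Xp=0$. As $\sN_X$ is self-adjoint, $p$ commutes with $\sN_X$. Hence $p\ot\I$ commutes with $X$.
\end{proof}

\begin{lemma}\label{SvN}
Let $X$ be a representation of $\HH$ on $\sK\neq0$, and let $\iota:L^\infty(\HH)\to B(\sK)$ be a normal unital $*$-homomorphism such that
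\begin{equation}\label{cov}
X(\iota(a)\ot\I)X^*=(\iota\ot\id)(\Delta^\HH(a)),\qquad a\in L^\infty(\HH).
\end{equation}
Then there is a normal $*$-isomorphism $\theta:L^\infty(\hHH)\to\sN_X$ with $(\theta\ot\id)(W^\HH)=X$.
\end{lemma}

\begin{proof}
In this proof $L$ and $u$ are those of $\HH$. Consider the unitary $V=(\iota\ot\id)(\chi(L))$ on $\sK\ot L^2(\HH)$. On $\sK\ot L^2(\HH)\ot L^2(\HH)$ we have
\[
X_{13}V_{12}X_{13}^*=V_{12}L_{23},\qquad L_{23}^*X_{12}L_{23}=X_{13}X_{12}.
\]
The first identity is \eqref{cov} applied to the second leg of $L$. The second, which is Fell's absorption principle, is \eqref{L} applied to the second leg of $X$. Together they give
\[
X_{13}V_{12}X_{12}=V_{12}L_{23}X_{13}X_{12}=V_{12}X_{12}L_{23}.
\]
Thus the unitary $Y=VX(\I\ot u)$ satisfies $Y_{12}W^\HH_{23}Y_{12}^*=X_{13}$. Slicing the third leg shows that $Y(\I\ot L^\infty(\hHH))Y^*=\sN_X\ot\I$. Define $\theta$ by $\theta(y)\ot\I=Y(\I\ot y)Y^*$.
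\end{proof}

\begin{lemma}\label{sep}
Let $P\in\sM$ be a non-zero central projection. If $y\in\hM$ and $yP=0$, then $y=0$.
\end{lemma}

\begin{proof}
The weak$^*$ closed left ideal $\{y\in\hM:yP=0\}$ equals $\hM z$ for a projection $z\neq\I$. Since $P$ is central, $P\ot\I$ commutes with $\hW$, and so
\[
\hD(z)(P\ot\I)=\hW(zP\ot\I)\hW^*=0.
\]
Hence every slice $(\id\ot\mu)(\hD(z))$ lies in $\hM z$, which means that $\hD(z)\le z\ot\I$. Lemma \ref{red}, applied to the representation $\hW$ of $\hGG$, gives $\hD(z)=z\ot\I$. By ergodicity $z=0$.
\end{proof}

We can now prove \cite[Theorem 3.6]{KKS}.

\begin{theorem}\label{main}
Let $\GG$ be a locally compact quantum group, and let $\HH$ be an open quantum subgroup given by $\pi$. Then $\HH$ is closed in the sense of Vaes, with bicharacter $U=(\id\ot\pi)(W)$.
\end{theorem}

\begin{proof}
By \eqref{W}, $U$ is a representation of $\HH$ with $\sN_U\subset\hM$, and $U(x\ot\I)U^*=(\id\ot\pi)(\Delta(x))$ for $x\in\sM$. Let $P$ be the support of $\HH$. Multiplying by $P\ot\I$ amounts to applying $(\iota\circ\pi)\ot\id$, so
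\begin{equation}\label{key}
(P\ot\I)\,U(x\ot\I)U^*=(\iota\ot\id)\bigl(\Delta^\HH(\pi(x))\bigr),\qquad x\in\sM.
\end{equation}
For $x=P$ this reads $U(P\ot\I)U^*\ge P\ot\I$. By Lemma \ref{red}, $U$ commutes with $P\ot\I$, and so restricts to a representation $X$ of $\HH$ on $\sK=PL^2(\GG)$.

Regard $\iota$ as a unital map into $B(\sK)$. Then \eqref{key} becomes \eqref{cov}, and Lemma \ref{SvN} provides an isomorphism $\theta:L^\infty(\hHH)\to\sN_X$ with $(\theta\ot\id)(W^\HH)=X$.

Restriction to $\sK$ is a normal $*$-homomorphism $r$ of $\sN_U$ onto $\sN_X$, and it is injective by Lemma \ref{sep}. So $\gamma=r^{-1}\circ\theta$ is a normal unital embedding of $L^\infty(\hHH)$ into $\hM$, and $(\gamma\ot\id)(W^\HH)=U$. It intertwines the coproducts because, by \eqref{W}, both $(\hD\circ\gamma)\ot\id$ and $((\gamma\ot\gamma)\circ\hD^\HH)\ot\id$ send $W^\HH$ to $U_{23}U_{13}$.
\end{proof}

Two facts which are steps in the original proof now follow from the result.

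\begin{corollary}\label{cor}
In the situation of Theorem \ref{main}, $\Delta(P)(\I\ot P)=P\ot P$. Moreover $\pi$ maps $C_0(\GG)$ onto $C_0(\HH)$, and so restricts to a reduced morphism, whose bicharacter is $U$.
\end{corollary}

\begin{proof}
Apply $\id\ot\iota$ to the equality $(\id\ot\pi)(\Delta(P))=P\ot\I$ to get the first claim. For the second, note that $\pi((\mu\ot\id)(W))=((\mu\circ\gamma)\ot\id)(W^\HH)$, and that every normal functional on $L^\infty(\hHH)$ has the form $\mu\circ\gamma$.
\end{proof}

From now on a closed quantum subgroup is called \emph{open} if it arises as in Theorem \ref{main}.

\section{Supports and group-like projections}

A \emph{group-like projection} is a non-zero central projection $P\in\sM$ with $\Delta(P)(\I\ot P)=P\ot P$. In \cite[Lemma 4.2]{KKS} the symmetry of this condition is obtained from the scaling group and strong invariance. It can be read off directly from \eqref{J}.

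\begin{lemma}\label{sym}
If $P$ is a group-like projection, then $R(P)=P$ and $(P\ot\I)\Delta(P)=P\ot P$.
\end{lemma}

\begin{proof}
Put $Q=R(P)$. Applying $\chi\circ(R\ot R)$ to the hypothesis gives $(Q\ot\I)\Delta(Q)=Q\ot Q$, so it suffices to show that $Q=P$. We have
\begin{equation}\label{compress}
(Q\ot\I)W(Q\ot\I)=(Q\ot\I)\Delta(Q)W=(Q\ot Q)W.
\end{equation}
The anti-automorphism $T\mapsto(J\ot\hJ)T^*(J\ot\hJ)$ fixes $W$. It also fixes $Q\ot\I$, because $Q$ is central, and it sends $\I\ot Q$ to $\I\ot P$. It therefore fixes the left side of \eqref{compress}, which gives $(Q\ot Q)W=W(Q\ot P)$. Multiplying by $\I\ot(\I-Q)$, which commutes with $W$, we get $P\le Q$. Applying $R$ we get $Q\le P$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.3]{KKS}}]\label{glp}
Taking supports is a bijection from the open quantum subgroups of $\GG$ onto the group-like projections in $\sM$.
\end{theorem}

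\begin{proof}
Supports are group-like by Corollary \ref{cor}, and the support determines the subgroup through $\iota$. For the converse we proceed as in \cite{KKS}. Given a group-like projection $P$, put $\Delta_P(x)=\Delta(x)(P\ot P)$ for $x\in P\sM$. The surjection $x\mapsto Px$ intertwines $\Delta$ with $\Delta_P$, so $\Delta_P$ is a coproduct. By Lemma \ref{sym},
\[
\Delta_P(x)=\Delta(x)(\I\ot P)=(P\ot\I)\Delta(x),\qquad x\in P\sM.
\]
Hence the right and left Haar weights of $\GG$ restrict to right and left invariant weights on $P\sM$. The restrictions are semifinite because $P$ is central. So $(P\sM,\Delta_P)$ is an open quantum subgroup with support $P$.
\end{proof}

\section{Characterization by group $C^*$-algebras}

In this section $\HH$ is a closed quantum subgroup of $\GG$, with $\sN=\gamma(L^\infty(\hHH))$ and bicharacter $U$, so that $\sN=\sN_U$. Classically, $H$ is open in $G$ exactly when $C^*(H)$ is mapped into $C^*(G)$ \cite{BKLS}. In the quantum case the embedding of $C^*$-algebras was proved in \cite[Theorem 5.2]{KKS} for coamenable $\GG$, and in general in \cite{KKSS} by means of Kustermans's induction. The converse was proved in \cite[Theorem 5.8]{KKS} for regular $\GG$, assuming that the inclusion of $\HH$ has a reduced version. We know of no earlier proof without these two hypotheses.

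We begin with an analogue of the fact that a subgroup of positive measure is open. A closely related criterion is \cite[Theorem 3.3]{KKhS}.

\begin{lemma}\label{stein}
If $\lambda(\omega)\in\sN$ for some non-zero $\omega\in L^1(\GG)$, then $\HH$ is open.
\end{lemma}

\begin{proof}
Consider the closed subspace $I=\{\omega\in L^1(\GG):\lambda(\omega)\in\sN\}$. Let $\omega\in I$ and $a=(\mu\ot\id)(W)$. By \eqref{W}, the two slices of $\hD(\lambda(\omega))\in\sN\wot\sN$ by $\mu$ are $\lambda(\omega(\,\cdot\,a))$ and $\lambda(\omega(a\,\cdot\,))$. So the annihilator of $I$ is a two-sided ideal in $\sM$. It equals $(\I-P)\sM$ for a central projection $P\ne0$.

The identity $(\hD\ot\id)(U)=U_{23}U_{13}$ can be rewritten as $U_{23}W_{12}U_{23}^*=W_{12}U_{13}$. Hence $\alpha(x)=U(x\ot\I)U^*$ maps $\sM$ into $\sM\wot L^\infty(\HH)$, and
\begin{equation}\label{ideal}
\lambda(\omega)\,(\id\ot\nu)(U)=\lambda((\omega\ot\nu)\circ\alpha),\qquad\nu\in L^1(\HH).
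\end{equation}
For $\omega\in I$ it follows that $(\omega\ot\nu)\circ\alpha\in I$, so this functional vanishes at $\I-P$. Thus $\alpha(P)\ge P\ot\I$, and $P$ commutes with $\sN$ by Lemma \ref{red}. Since $W(\I\ot P)\in\sN\wot\sM$, we get $\Delta(P)(\I\ot P)=P\ot P$.

By Theorems \ref{glp} and \ref{main}, $P$ defines an open quantum subgroup, whose subalgebra of $\hM$ is the weak$^*$ closure of $\lambda(I)$. This subalgebra is unital, and by \eqref{ideal} it is a right ideal in $\sN$. So it equals $\sN$.
\end{proof}

The next lemma is what replaces regularity. Its proof uses the familiar device of converting a weight into a trace on the crossed product \cite[Chapters X and XII]{Tak}.

\begin{lemma}\label{core}
Let $\phi$ be a normal semifinite faithful weight on a von Neumann algebra $\mathsf A$, and let $\mathsf B\subset\mathsf A$ be a von Neumann subalgebra invariant under the modular group $\sigma^\phi$. Suppose that some non-zero $b\in\mathsf B_+$ is a norm limit of elements $a\in\mathsf A$ with $\phi(a^*a)<\infty$. Then $\phi(y)<\infty$ for some non-zero $y\in\mathsf B_+$.
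\end{lemma}

\begin{proof}
Let $h^{it}$ be the canonical unitaries in $\mathsf A\rtimes_{\sigma^\phi}\mathbb R$. Let $T$ be the faithful $\mathsf A$-valued weight obtained by integrating the dual action. The dual weight $\tilde\phi=\phi\circ T$ equals $\Tr(h\,\cdot\,)$ for a trace $\Tr$. The projection $e=1_{[1,2]}(h)$ lies in the centralizer of $\tilde\phi$, and $T(e)=c\I$ with $0<c<\infty$. On the corner defined by $e$ we have $\Tr\le\tilde\phi\le2\Tr$. Therefore
\[
\Tr(|eae|^2)\le\tilde\phi(ea^*eae)\le\tilde\phi(a^*ea)=c\,\phi(a^*a),\qquad a\in\mathsf A.
\]
Since $T(b^{1/2}eb^{1/2})=cb\neq0$, we have $ebe\ne0$. Choose $\varepsilon>0$ such that the spectral projection $p=1_{(2\varepsilon,\infty)}(ebe)$ is non-zero. Then choose $a$ with $\phi(a^*a)<\infty$ and $\|a-b\|<\varepsilon$. We get $\varepsilon^2p\le p|eae|^2p$, so $\Tr(p)<\infty$. As $p\le e$, the element $y=T(p)$ is bounded and non-zero, and $\phi(y)\le2\Tr(p)<\infty$. Finally $y\in\mathsf B$, because $p\in\mathsf B\rtimes\mathbb R$.
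\end{proof}

Let $\Ww$ be the lift of $W$ with first leg in the universal $C^*$-algebra $C_0^u(\hGG)$ \cite{Kus}. Its slices $(\id\ot\omega)(\Ww)$ are dense in $C_0^u(\hGG)$. Let $\hat\pi\in\mathrm{Mor}(C_0^u(\hHH),C_0^u(\hGG))$ be the universal lift of $\gamma$. We shall use the following theorem of Daws \cite{Daws}, valid for every locally compact quantum group. An element $f\in\sM$ equals $(\mu\ot\id)(\Ww)$ for some positive $\mu\in C_0^u(\hGG)^*$ if and only if $(\Phi\ot\id)(W)=W(\I\ot f)$ for some normal completely positive map $\Phi$ on $\hM$.

\begin{theorem}\label{bkls}
For a closed quantum subgroup $\HH$ of an arbitrary locally compact quantum group $\GG$, the following are equivalent:
\begin{enumerate}
\item $\HH$ is open;
\item $\hat\pi$ is injective and $\hat\pi(C_0^u(\hHH))\subset C_0^u(\hGG)$;
\item $\gamma(C_0(\hHH))\subset C_0(\hGG)$;
\item $\sN\cap C_0(\hGG)\neq\{0\}$.
\end{enumerate}
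\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). The relation $(\hat\pi\ot\id)(\Ww^\HH)=(\id\ot\pi)(\Ww)$ gives the inclusion upon slicing. For injectivity we use the notation of the proof of Theorem \ref{main}. By \eqref{compress} with $Q=P$, compressing the first leg of $W$ to $\sK$ gives $(\id\ot\iota)(X)$. Hence $E(y)=\theta^{-1}(Py|_\sK)$ defines a normal completely positive map $\hM\to L^\infty(\hHH)$ with $(E\ot\id)(W)=(\id\ot\iota)(W^\HH)$. (This is the conditional expectation also used in \cite{CHK}.)

Let $\nu$ be a state on $C_0^u(\hHH)$. Put $f=(\nu\ot\id)(\Ww^\HH)$, and let $\Phi$ be the corresponding map on $L^\infty(\hHH)$. Then
\[
((\gamma\circ\Phi\circ E)\ot\id)(W)=(\gamma\ot\iota)\bigl(W^\HH(\I\ot f)\bigr)=W(\I\ot\iota(f)).
\]
By Daws's theorem, $\iota(f)=(\mu\ot\id)(\Ww)$ for some $\mu$. Applying $\pi$ gives $f=((\mu\circ\hat\pi)\ot\id)(\Ww^\HH)$, so $\nu=\mu\circ\hat\pi$. Every state thus factors through $\hat\pi$, which is therefore injective.

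(2)$\Rightarrow$(3) follows by applying the reducing morphisms, and (3)$\Rightarrow$(4) is trivial.

(4)$\Rightarrow$(1). Let $\hat\varphi$ and $\hat\psi$ be the left and right Haar weights of $\hGG$, and let $\hat\tau$ be its scaling group. By \cite[Propositions 5.45 and 6.8]{KV},
\[
\hat\tau_t(\sN)=\sN,\qquad \hD\circ\hat\tau_t=(\sigma^{\hat\varphi}_t\ot\sigma^{\hat\psi}_{-t})\circ\hD.
\]
Hence $\sigma_{-t}^{\hat\psi}$ maps the slices $(\mu\ot\id)(\hD(y))$, $y\in\sN$, into $\sN$. These slices span a weak$^*$ dense subspace of $\sN$, so $\sN$ is $\sigma^{\hat\psi}$-invariant. Since $\hat\psi$ is densely defined on $C_0(\hGG)$, Lemma \ref{core} yields a non-zero $y\in\sN_+$ with $\hat\psi(y)<\infty$.

Let $\hat\eta$ be the GNS map of $\hat\psi$, and let $\omega\ne0$ be the positive functional on $\sM$ given by the vector $\hat\eta(y)$. By the definition of the multiplicative unitary $\hW$,
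\[
\mu(\lambda(\omega)^*)=(\omega\ot\mu)(\hW)=\bigl\langle\hat\eta(y),\hat\eta\bigl((\id\ot\mu)(\hD(y))\bigr)\bigr\rangle,\qquad\mu\in\hM_*.
\]
The right side is zero whenever $\mu$ vanishes on $\sN$. So $\lambda(\omega)\in\sN$, and Lemma \ref{stein} applies.
\end{proof}

\section{The normal case}

We recall the description of closed normal quantum subgroups due to Vaes and Vainerman \cite[Definition 2.10 and Theorem 2.11]{VV}. Let $\HH$ be closed and normal in $\GG$, with $\sN\subset\hM$ as above. Then $\sZ=\sM\cap\sN'$, with the restricted coproduct, equals $L^\infty(\KK)$ for a locally compact quantum group $\KK=\GG/\HH$. The inclusion $\sZ\subset\sM$ makes $\hKK$ a closed normal quantum subgroup of $\hGG$, and $\sN=\hM\cap\sZ'$. The assignment $\HH\mapsto\hKK$ is a bijection between the closed normal quantum subgroups of $\GG$ and those of $\hGG$.

\begin{theorem}[{\cite[Theorem 7.2]{KKS}}]
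Under this bijection the normal open quantum subgroups of $\GG$ correspond exactly to the normal compact quantum subgroups of $\hGG$.
\end{theorem}

\begin{proof}
Let $\HH$ be open, with support $P$. Then $P\in\sZ$ and $W(\I\ot P)\in\sN\wot\sM$, so $\Delta(z)(\I\ot P)=z\ot P$ for $z\in\sZ$. A normal state $\epsilon$ on $\sZ$ with $\epsilon(P)=1$ therefore satisfies $(\id\ot\epsilon)\circ\Delta=\id$ on $\sZ$. By \eqref{W} for $\KK$ this forces $\I=(\id\ot\epsilon)(W^\KK)\in C_0(\hKK)$. So $\hKK$ is compact.

Conversely, let $\hKK$ be compact. The support $q\in\sZ$ of the counit of the discrete quantum group $\KK$ is non-zero, and $\Delta(z)(\I\ot q)=z\ot q$ for $z\in\sZ$. This says that $W^*(\I\ot q)$ commutes with $\sZ\ot\I$. Hence $(\I\ot q)W\in\sN\wot\sM$, and so $\lambda(\omega(q\,\cdot\,))\in\sN$ for all $\omega\in L^1(\GG)$. By Lemma \ref{stein}, $\HH$ is open.
\end{proof}

\begin{thebibliography}{99}

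\bibitem{BS} S. Baaj and G. Skandalis, \emph{Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de $C^*$-alg\`ebres}, Ann. Sci. \'Ecole Norm. Sup. \textbf{26} (1993), 425--488.

\bibitem{BKLS} M. Bekka, E. Kaniuth, A. T. Lau and G. Schlichting, \emph{Weak$^*$-closedness of subspaces of Fourier--Stieltjes algebras and weak$^*$-continuity of the restriction map}, Trans. Amer. Math. Soc. \textbf{350} (1998), 2277--2296.

\bibitem{CHK} A. Chirvasitu, S. O. Hoche and P. Kasprzak, \emph{Fundamental isomorphism theorems for quantum groups}, arXiv:1610.04105.

\bibitem{Daws} M. Daws, \emph{Completely positive multipliers of quantum groups}, Internat. J. Math. \textbf{23} (2012); arXiv:1107.5244.

\bibitem{DKSS} M. Daws, P. Kasprzak, A. Skalski and P. M. So{\l}tan, \emph{Closed quantum subgroups of locally compact quantum groups}, Adv. Math. \textbf{231} (2012), 3473--3501.

\bibitem{FK} R. Faal and P. Kasprzak, \emph{Group-like projections for locally compact quantum groups}, arXiv:1706.10138.

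\bibitem{HHKT} L. Hall, L. Huang, J. Krajczok and M. Tobolski, \emph{The covariant Stone--von Neumann theorem for locally compact quantum groups}, arXiv:2312.15264.

\bibitem{KKS} M. Kalantar, P. Kasprzak and A. Skalski, \emph{Open quantum subgroups of locally compact quantum groups}, Adv. Math. \textbf{303} (2016), 322--359; arXiv:1511.03952.

\bibitem{KKSS} M. Kalantar, P. Kasprzak, A. Skalski and P. M. So{\l}tan, \emph{Induction for locally compact quantum groups revisited}, arXiv:1701.00344.

\bibitem{KKhS} P. Kasprzak, F. Khosravi and P. M. So{\l}tan, \emph{Integrable actions and quantum subgroups}, arXiv:1603.06084.

\bibitem{Kus} J. Kustermans, \emph{Locally compact quantum groups in the universal setting}, Internat. J. Math. \textbf{12} (2001), 289--338.

\bibitem{KV} J. Kustermans and S. Vaes, \emph{Locally compact quantum groups}, Ann. Sci. \'Ecole Norm. Sup. \textbf{33} (2000), 837--934.

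\bibitem{KV2} J. Kustermans and S. Vaes, \emph{Locally compact quantum groups in the von Neumann algebraic setting}, Math. Scand. \textbf{92} (2003), 68--92.

\bibitem{Tak} M. Takesaki, \emph{Theory of Operator Algebras II}, Springer, 2003.

\bibitem{Vaes} S. Vaes, \emph{A new approach to induction and imprimitivity results}, J. Funct. Anal. \textbf{229} (2005), 317--374.

\bibitem{VV} S. Vaes and L. Vainerman, \emph{On low-dimensional locally compact quantum groups}, arXiv:math/0207271.

\bibitem{Wor} S. L. Woronowicz, \emph{From multiplicative unitaries to quantum groups}, Internat. J. Math. \textbf{7} (1996), 127--149.

\end{thebibliography}

\end{document}
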